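\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fs{\mathfrak s}
\newcommand\fv{\mathfrak v}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\sfr{\mathsf r}
\newcommand\sfs{\mathsf s}
\newcommand\p{\partial}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\spn[1]{\langle #1\rangle}

\title[Multiply transitive ILC structures]{A short proof of the classification of multiply transitive integrable Legendrian contact structures in dimension five}
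\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doubrov, Medvedev and The classified the five-dimensional complex integrable Legendrian contact structures that are homogeneous with non-trivial isotropy. Their proof is a computer-assisted Cartan reduction. We give a short proof that can be checked by hand. If the isotropy algebra contains a nilpotent element, this element generates a four-dimensional abelian ideal, and the structure is encoded by a density on $\PP^1\times\PP^1$. Otherwise the isotropy algebra is toral, and its weights leave seven small cases.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{integrable Legendrian contact (ILC) structure} on a five-manifold $M$ is a pair of integrable rank two distributions $E,V$ whose direct sum $C$ is a contact distribution. Exchanging $E$ and $V$ gives the \emph{dual} structure. Throughout, all objects are holomorphic and all statements are local. An ILC structure amounts to a compatible system
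\begin{equation}\label{E:PDE}
u_{ij}=f_{ij}(x,y,u,p,q),\qquad 1\le i,j\le 2,\qquad p=u_1,\quad q=u_2,
\end{equation}
for one function $u(x,y)$, taken up to point transformations. Such structures also arise by complexifying Levi non-degenerate real hypersurfaces in $\C^3$. The structure is \emph{multiply transitive} if its symmetry algebra is transitive and has non-zero isotropy.

Loboda \cite{Lo1,Lo2} used normal forms to find the homogeneous real hypersurfaces with two-dimensional isotropy. Kruglikov and The \cite{KT} showed that a non-flat ILC structure in dimension five has at most eight independent symmetries. The multiply transitive structures were then classified by Doubrov, Medvedev and The \cite{DMT1}, who later derived the classification of multiply transitive hypersurfaces from their list \cite{DMT2}. Their proof is the only one we know of. It applies Cartan's reduction method to a 15-dimensional bundle with 26 curvature coefficients. One branch is outlined in the text, and the full case analysis is contained in Maple files. Our aim is a complete proof by hand.

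\begin{theorem}[Doubrov--Medvedev--The]\label{T:main}
Every multiply transitive ILC structure in dimension five, or its dual, is locally equivalent to one of the systems in Table~\ref{Tab}.

Conversely, each of these systems is multiply transitive. Its label records the root type of its curvature quartic and the dimension of its symmetry algebra. The only equivalences between the systems are those marked by $\sim$, and the column SD records which systems are self-dual.
\end{theorem}

\begin{table}[ht]
\caption{The multiply transitive models}\label{Tab}
\small
\[
\begin{array}{|l|c|c|c|c|l|}\hline
\text{Model}&\text{SD}&u_{11}&u_{12}&u_{22}&\text{Parameters}\\ \hline\hline
\text{O.15}&\text{yes}&0&0&0&\\ \hline
\text{N.8}&\text{yes}&q^2&0&0&\\
\text{N.7-1}&\text{no}&q^2\cG_\kappa(x)&0&0&\kappa\in\C_\infty\setminus\{0,-3\};\ \kappa\sim-3-\kappa\\
\text{N.7-2}&\text{yes}&1/q&1&0&\\
\text{N.6-1}&\text{yes}&\cF_\mu(q)&1&0&\mu\in\C\setminus\{-1,2\}\\
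\text{N.6-2}&*&\cF_\mu(q)\cG_\kappa(x)&0&0&\mu\in\C_\infty\setminus\{-1,2\};\ \mu\sim1-\mu\\
&&&&&\kappa\in\C_\infty\setminus\{0,-3\};\ \kappa\sim-3-\kappa\\ \hline
\text{D.7}&\text{yes}&p^2&0&\lambda q^2&\lambda\in\C\setminus\{-1\};\ \lambda\sim1/\lambda\\
\text{D.6-1}&\text{yes}&p^2-q^4/4&q(p-q^2/2)&p-q^2/2&\\
\text{D.6-2}&\text{yes}&\cG_\mu(p)&0&0&\mu\in\C_\infty\setminus\{0,1,2\}\\
\text{D.6-3}&\text{yes}&\lambda p^2R&1+\lambda(pq-2u)R&\lambda q^2R&\lambda\in\C\setminus\{0,\pm\frac12\};\ \lambda\sim-\lambda\\
\text{D.6-3}_\infty&\text{yes}&p^2S&(pq-1)S&q^2S&\\
\text{D.6-4}&\text{no}&0&(1+pq)/u&0&\\ \hline
\text{III.6-1}&\text{no}&p/(x-q)&0&0&\\
\text{III.6-2}&\text{no}&2q(2p-qu)&q^2&0&\\ \hline
\end{array}
\]
\end{table}

\begin{remark}
In the table, $\C_\infty=\C\cup\{\infty\}$, $R=u^{-3/2}\sqrt{u-pq}$ and $S=\sqrt{1-2pq}$. We put $\cG_\kappa(z)=z^\kappa$ and $\cF_\mu(z)=z^\mu$, except that $\cG_\infty=\cF_\infty=e^z$, $\cF_0=\ln z$ and $\cF_1=z\ln z$. Thus $\cF_\mu''$ is always a non-zero multiple of $\cG_{\mu-2}$. The types N, D and III refer to a quadruple root, two double roots, and a triple with a simple root. The dual of N.6-2 with parameters $(\mu,\kappa)$ is N.6-2 with parameters $(\kappa+2,\mu-2)$. It is therefore self-dual exactly when $\mu=\kappa+2$ or $\mu=-1-\kappa$.
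\end{remark}

We organize the proof by the Jordan type of the isotropy, and never differentiate the curvature. Besides basic Lie theory, we quote only Hachtroudi's classical flatness theorem, which restricts the linear isotropy. A nilpotent isotropy element leads to all the type N models at once. A toral isotropy algebra grades the symmetry algebra, so that few structure constants survive. Most degenerate cases are discarded by writing down a derivation, that is, one more symmetry than is allowed.

Several ingredients come from earlier work. The encoding by a Lie algebra with two subalgebras is that of \cite{DMT1,DMT2}. Isotropy weights are used in \cite[\S3.1]{DMT1} to bound symmetry dimensions, and in \cite{Th} for $(2,3,5)$-distributions. Lemma~\ref{L:faithful} is a case of the prolongation rigidity of \cite{KT}; we include a direct proof. The systems \eqref{E:Wink} correspond to the hypersurfaces of Winkelmann type in \cite{DMT2}. Abelian ideals, and the removal of models that embed in larger ones, are also the main tools in the simply transitive classification \cite{DMeT}. The vector fields in \S\S\ref{S:intD}--\ref{S:intIII} are, up to a change of basis, those tabulated in \cite{DMT1}. No result of these papers is assumed.

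Section~\ref{S:LC} sets up algebraic models and the curvature quartic. Section~\ref{S:iso} divides the possible isotropy algebras into three classes. Section~\ref{S:Lie} analyses the symmetry algebra in each class, and Section~\ref{S:int} passes from the algebras to the equations.

\section{Legendrian contact structures}\label{S:LC}

\subsection{Generalities}
We work with germs at a point $o\in M$. The leaf space $M/V$ has dimension three, and $m\mapsto C_m/V_m$ identifies $M$ with an open set of contact elements of $M/V$. The leaves of $E$ project to surfaces. In any coordinates $(x,y,u)$ on $M/V$ in which these surfaces are graphs, they are the solutions of a system \eqref{E:PDE}, and
\[
E=\spn{\p_x+p\p_u+f_{11}\p_p+f_{12}\p_q,\ \p_y+q\p_u+f_{12}\p_p+f_{22}\p_q},\qquad V=\spn{\p_p,\p_q}.
\]
The dual system is found by reading the general solution as a family of surfaces in the space $M/E$ of integration constants. The \emph{flat} structure $u_{ij}=0$ is self-dual.

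\subsection{Algebraic models}
Let $\fs$ be the algebra of all germs of symmetries at $o$, and assume that it is transitive. The fields with value at $o$ in $E_o$, in $V_o$, or equal to zero form subalgebras $\fe$, $\fv$ and $\fk=\fe\cap\fv$. Put $\fc=\fe+\fv$. The bracket induces a non-degenerate skew form $\omega$ on $C_o=\fc/\fk$ with values in the line $L=\fs/\fc$. We regard $\omega$ as scalar by choosing a vector in $L$.

Abstractly, a \emph{model} is a finite-dimensional Lie algebra with two subalgebras $\fe,\fv$ of codimension three, such that $\fk=\fe\cap\fv$ has codimension five and $\omega$ is non-degenerate. A model defines a germ of ILC structure on the local homogeneous space of the pair $(\fs,\fk)$. Every transitive subalgebra of a model is a model of the same germ.

\begin{lemma}\label{L:max}
Let $\fs'$ be a finite-dimensional transitive subalgebra of the symmetry algebra $\fs$.
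\begin{enumerate}
\item[(a)] If $\fs'$ is also a transitive subalgebra of a model $\tilde\fs$, inducing the same model on $\fs'$, then the inclusion $\fs'\to\fs$ extends to a homomorphism $\tilde\fs\to\fs$ that respects the isotropy representations.
\item[(b)] Every derivation $D$ of $\fs'$ preserving $\fe\cap\fs'$ and $\fv\cap\fs'$ is the restriction of $\ad t$ for some $t\in\fk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local homogeneous spaces of $\fs'$ and $\tilde\fs$ coincide, and $\tilde\fs$ acts there by symmetries. This is (a). For (b), apply (a) to $\C D\ltimes\fs'$, with $D$ added to both subalgebras.
\end{proof}

\begin{lemma}\label{L:cc}
The bracket of a model is determined by its restriction to $\fc\times\fc$. Hence a linear map that preserves $\fc$ and satisfies the Leibniz rule on $\fc\times\fc$ is a derivation.
\end{lemma}

\begin{proof}
Given $X\in\fc$, choose $Y,Z\in\fc$ with $\omega(X,Y)=\omega(X,Z)=0$ and $\omega(Y,Z)\ne0$. Then $[Y,Z]$ spans $L$. The right side of $[X,[Y,Z]]=[[X,Y],Z]+[Y,[X,Z]]$ involves only brackets of elements of $\fc$. This proves the first claim. The second follows by exponentiating the map.
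\end{proof}

\subsection{Harmonic curvature}
Write $(p_1,p_2)=(p,q)$.

\begin{theorem}[Hachtroudi \cite{Ha}; see also \cite{Ch}, {\cite[\S1]{Me}}, {\cite[\S4.2.3]{CS}}]\label{T:H}
For a compatible system \eqref{E:PDE}, the trace-free part of $\p^2f_{ij}/\p p_k\p p_l$ defines a section $W$ of $S^2E^*\otimes S^2V^*\otimes TM/C$ that does not depend on the coordinates. It vanishes identically if and only if the structure is flat.
\end{theorem}

Evaluated on $\omega$-orthogonal pairs of vectors, $W$ becomes the binary quartic
\begin{equation}\label{E:W}
W=(\sfr\p_q-\sfs\p_p)^2\,(\sfr^2f_{11}+2\sfr\sfs f_{12}+\sfs^2f_{22}).
\end{equation}

Let $\fg_0\cong\fgl(E_o)\times\C$ consist of the endomorphisms $t$ of $C_o$ that preserve $E_o$ and $V_o$ and satisfy $\omega(tX,Y)+\omega(X,tY)=\gamma(t)\omega(X,Y)$ for some scalar $\gamma(t)$. We let $t$ act on $L$ by $\gamma(t)$. If $t$ has eigenvalues $\alpha_1,\alpha_2$ on $E_o$, then it has eigenvalues $\beta_i=\gamma-\alpha_i$ on $V_o$. Let $I\in\fg_0$ be the element equal to $1$ on $E_o$ and $-1$ on $V_o$.

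\begin{lemma}\label{L:ann}
Let $\mathfrak h\subset\fg_0$ be a subalgebra annihilating $W_o\neq0$.
\begin{enumerate}
\item[(a)] If $\mathfrak h$ is diagonal, then $\gamma=j(\alpha_2-\alpha_1)$ on $\mathfrak h$ for a fixed $j\in\{0,\pm1,\pm2\}$. If moreover $\alpha_1\neq\alpha_2$ on $\mathfrak h$, then $W_o$ has type D, III or N according as $|j|=0$, $1$ or $2$.
\item[(b)] If $\mathfrak h$ contains a nilpotent $n\ne0$, then $W_o$ has type N and
\begin{equation}\label{E:tn}
[t,n]=\tfrac12\gamma(t)\,n\qquad\text{for all }t\in\mathfrak h.
\end{equation}
In particular, the elements of $\mathfrak h$ with $\gamma=0$ lie in $\spn{n,I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V_o=E_o^*\otimes L$, the tensor $W_o$ lies in the five-dimensional irreducible submodule of $\fsl(E_o)^{\otimes2}$, twisted by $L^*$. The five monomials in this module have weights $j(\alpha_2-\alpha_1)-\gamma$, which gives (a). The kernel of $n$ is spanned by $n\otimes n$, which gives (b).
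\end{proof}

\section{The isotropy algebra}\label{S:iso}

In this section and the next, the structure is multiply transitive and not flat. Then $W_o\ne0$, and the isotropy representation $\rho\colon\fk\to\fg_0$ annihilates $W_o$.

\begin{lemma}\label{L:faithful}
The representation $\rho$ is faithful. In particular, $\fs$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $X\in\ker\rho$. Then $[X,\fc]\subset\fk$, and $\phi(Y)=\rho([X,Y])$ defines a map $C_o\to\rho(\fk)$. Fix $z\in\fs$ representing the chosen vector of $L$. Since $X$ acts trivially on $L$, we can write $[X,z]\equiv w_E+w_V$ modulo $\fk$, with $w_E\in E_o$ and $w_V\in V_o$. The Jacobi identity gives
\[
\phi(Y)Z-\phi(Z)Y=\omega(Y,Z)(w_E+w_V),\qquad Y,Z\in C_o.
\]
For $e,e'\in E_o$ and $v\in V_o$ we obtain $\phi(e)v=\omega(e,v)w_V$, and hence
\[
\phi(e)e'=\gamma(\phi(e))\,e'-\omega(e',w_V)\,e.
\]
The left side is symmetric in $e,e'$, so $\gamma(\phi(e))=-\omega(e,w_V)$.

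Suppose that $w_V\ne0$. Choose a basis $e_0,e_1$ of $E_o$ with $\omega(e_0,w_V)=0$ and $\omega(e_1,w_V)=1$. Then $n=\phi(e_0)$ is a non-zero nilpotent, while $t=\phi(e_1)$ satisfies $[t,n]=n$ and $\gamma(t)=-1$. This contradicts \eqref{E:tn}. So $w_V=0$ and $\phi(E_o)=0$. In the same way $\phi(V_o)=0$.

Thus $[\fc,\ker\rho]\subset\ker\rho$. As $\fc$ generates $\fs$, the kernel is an ideal of $\fs$ contained in $\fk$. Its elements vanish to infinite order at $o$, so it is zero.
\end{proof}

We now regard $\fk$ as a subalgebra of $\fg_0$ and put $\fk_0=\fk\cap\ker\gamma$. We call $\fk$ \emph{toral} if it acts diagonalizably on $\fs$.

\begin{prop}\label{P:tri}
There is a transitive ideal $\fs_0\subset\fs$ with $\fs_0\cap\fk=\fk_0$, which is unimodular if $\fk_0\ne\fk$. Exactly one of the following holds:
\begin{enumerate}
\item[(N)] $\fk$ contains a nilpotent $n\ne0$, and $\fk_0=\spn n$ or $\fk_0=\spn{n,I}$;
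\item[(D)] $\fk=\fk_0$ is toral and different from $\C I$;
\item[(III)] $\fk=\C h$ is toral, and $\gamma(h)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $X\in\fk$, the nilpotent part of $\ad X$ is a derivation preserving $\fe$ and $\fv$. By Lemma~\ref{L:max} it comes from $\fk$. Hence either (N) holds, by Lemma~\ref{L:ann}(b), or all elements of $\fk$ are ad-semisimple and $\fk$ is toral.

If $\fk_0=\fk$, take $\fs_0=\fs$. Otherwise, note that $t\in\fk$ has trace $3\gamma(t)$ on $\fs/\fk$. Its trace on $\fk$ is zero in the toral case. In case (N) that trace is $\frac12\gamma(t)$, because \eqref{E:tn} forces $[\fk,\fk]\subset\C n$. So $\fs_0=\ker(\tr\circ\ad)$ has the required properties.

Let $\fk$ be toral. If $\gamma\ne0$ on $\fk$, then $\fk_0\subset\C I$ by Lemma~\ref{L:ann}(a). It therefore suffices to exclude $\fk_0=\C I$. In that case the eigenspaces of $\ad I$ give $\fs_0=E_o\oplus V_o\oplus\spn{I,z}$, with $[E_o,E_o]=[V_o,V_o]=0$. By Lemma~\ref{L:max}, the derivation $\ad z$ comes from $\fk_0$, so we may take $z$ central in $\fs_0$. Write $[e,v]=\omega(e,v)z+b(e,v)I$. The Jacobi identity for $e,e'\in E_o$ and $v\in V_o$ reads $b(e,v)e'=b(e',v)e$, so $b=0$. Now all of $\fgl(E_o)$ acts on $\fs_0$ by derivations, which contradicts $\dim\fk_0=1$.
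\end{proof}

We write $\fe_0,\fv_0,\fc_0$ for the intersections of $\fe,\fv,\fc$ with $\fs_0$.

\section{Analysis of the symmetry algebra}\label{S:Lie}

\subsection{Type N reduction}
Assume (N) and put $N=\ad n$. Choose $e\in\fe_0$ and $v\in\fv_0$ such that $e'=Ne$ and $v'=Nv$ are not in $\fk$, and $\omega(e,v)=0$. This is possible because the kernels of $n$ in $E_o$ and $V_o$ are orthogonal lines. If $I\in\fk_0$, take $e$ and $v$ to be eigenvectors of $\ad I$.

\begin{lemma}\label{L:N2}
$Ne'=Nv'=0$.
\end{lemma}

\begin{proof}
By duality it is enough to treat $Ne'$, which lies in $\fk_0$. If $I\in\fk_0$, then $Ne'$ has eigenvalue $1$ for $\ad I$, so it vanishes. Suppose then that $\fk_0=\C n$ and $Ne'=cn$ with $c\ne0$.

We have $N[e,e']=-ce'$, so $[e,e']\equiv-ce$ modulo $\spn{e',n}$. Hence $\fe_0$ is perfect, and $\fe_0\cong\fsl_2$. Complete $n$ to a standard triple $(n,H,\bar n)$. The bracket modulo $\fc_0$ is a $\fk_0$-invariant skew form on $\fs_0/\fk_0$, and its kernel is an invariant line complementary to $C_o$. So $N^2=0$ on $\fs_0/\fe_0$, while $Nv\notin\fe_0$. As an $\fe_0$-module, therefore,
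\[
\fs_0=\fe_0\oplus\spn{f_+,f_-}\oplus\C j,\qquad [n,f_-]=f_+,\quad[\bar n,f_+]=f_-,\quad [H,f_\pm]=\pm f_\pm,\quad[\fe_0,j]=0.
\]
By equivariance, $[f_+,f_-]=rj$ and $[j,f_\pm]=sf_\pm$. The Jacobi identity gives $rs=0$.

After rescaling $j$, the subalgebra $\fv_0$ is spanned by $n$ and
\[
v_-=f_-+j+\xi\bar n+\eta H,\qquad v_+=f_++\xi H.
\]
Here $j$ must occur in $v_-$, since otherwise $[\fe_0,\fc_0]\subset\fc_0$. Note that $j$ spans $L$. A direct computation gives
\[
[v_+,v_-]+2\xi v_-+(s+\eta)v_+=(r+2\xi)j+\xi(s+3\eta)H.
\]
This element lies in $\fv_0$, so it is zero.

If $\xi=0$, then $r=0$. Let $D=\ad H+\delta$, where $\delta$ is $1$ on $f_\pm$ and $0$ on $\fe_0$ and $j$. Then $D$ is a derivation with $Dv_-=0$, $Dv_+=2v_+$ and $Dj=0$.

If $\xi\ne0$, then $r\neq0$ and $s=\eta=0$. Let $D=\ad H-\delta$, where $\delta$ is $1$ on $f_\pm$, $2$ on $j$ and $0$ on $\fe_0$. Then $D$ is a derivation with $Dv_-=-2v_-$, $Dv_+=0$ and $Dj=-2j$.

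In both cases Lemma~\ref{L:max} gives $t\in\fk$ with $[t,n]=2n$ and $\gamma(t)\in\{0,-2\}$. This contradicts \eqref{E:tn}.
\end{proof}

\begin{prop}\label{P:ideal}
Let $z=[e,v']$. Then $\fa=\spn{n,e',v',z}$ is a four-dimensional abelian ideal of $\fs$.
\end{prop}

\begin{proof}
Since $\omega(e,v)=0$, we have $z\notin\fc$ and $w=[e,v]\in\fc_0$. By Lemma~\ref{L:N2}, $N\fc_0=\spn{e',v'}$ and $N^2\fc_0=0$. Hence
\[
2[e',v']=N^2w=0,\qquad Nz=[e',v']=0,\qquad [v,e']=z-Nw.
\]
Next, $N[e,e']=0$ gives $[e,e']\in\spn{n,e'}$. (If $I\in\fk_0$, this bracket has eigenvalue $2$ and vanishes.) Likewise $[v,v']\in\spn{n,v'}$. It follows that
\[
[z,e']=[[e,e'],v']=0,\qquad [z,v']=[[v,v'],e']=0.
\]
So $\fa$ is abelian, and $[\fc_0,\spn{n,e',v'}]\subset\fa$. Moreover,
\[
[e,z]=[w,e']+[v,[e,e']]+[e,Nw]\in\fa,\qquad [v,z]=-[w,v']+[e,[v,v']]\in\fa,
\]
and $[I,z]=0$ if $I\in\fk_0$. Thus $\fa$ is the ideal of $\fs_0$ generated by $n$. Since $\fk$ normalizes $\fs_0$ and $\C n$, it normalizes $\fa$.
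\end{proof}

\subsection{Type D reduction}
Assume (D). Extend a basis of $\fk$ by weight vectors $e_1,e_2\in\fe$, $v_1,v_2\in\fv$ and $z$, with $\omega(e_i,v_j)=\delta_{ij}$. Their weights are $\alpha_i$, $-\alpha_i$ and $0$.

\begin{prop}\label{P:D}
The basis can be chosen so that one of the following holds. Unlisted brackets among $e_1,e_2,v_1,v_2$ are zero.
\begin{enumerate}
\item[(D0)] $\fk=\spn{h_1,h_2}$, $\alpha_i(h_j)=\delta_{ij}$, $z$ is central, and $[e_i,v_i]=z+\lambda_ih_i$. We call this model $\fd(\lambda_1,\lambda_2)$.
\item[(D1)] $\fk=\C h$, $(\alpha_1,\alpha_2)=(2,1)$, and
\[[e_1,v_1]=z-h,\quad [e_2,v_2]=z,\quad [e_1,v_2]=e_2,\quad [v_1,e_2]=-v_2.\]
\item[(D2)] $\fk=\C h$, $(\alpha_1,\alpha_2)=(0,1)$, and
\[[e_1,v_1]=z+m(e_1-v_1),\quad [e_2,v_2]=z,\quad [e_1,v_2]=[v_1,v_2]=v_2.\]
\item[(D3)] $\fk=\C h$, $(\alpha_1,\alpha_2)=(1,-1)$, and
\[[e_1,v_1]=z+ch,\quad [e_2,v_2]=z-ch,\quad [e_1,e_2]=ah,\quad [v_1,v_2]=bh,\]
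where either $ab\ne0$, or $c\neq0$ and exactly one of $a,b$ is zero.
\end{enumerate}
The complete invariants are $(\lambda_1,\lambda_2)$ up to order and scale in (D0), $m$ in (D2), and $J=-c^2/(ab)$ in (D3) with $ab\ne0$. In (D3) with $ab=0$ there are two models, dual to each other. All the other models are self-dual.
\end{prop}

\begin{proof}
By Lemma~\ref{L:cc}, the listed brackets determine the model. If $z$ normalizes $\fe$ and $\fv$, then Lemma~\ref{L:max} lets us make $z$ central by subtracting an element of $\fk$.

Let $\dim\fk=2$. By weights, the only non-zero brackets among the $e_i,v_j$ are $[e_i,v_i]=z+k_i$ with $k_i\in\fk$, and $z$ can be made central. Since $[e_1,v_1]$ commutes with $e_2$, we have $k_1\in\C h_1$. Likewise $k_2\in\C h_2$. This is (D0). The basis is unique up to scaling and order, which gives the invariant.

Now let $\fk=\C h$. By Lemma~\ref{L:max}, \emph{every derivation preserving $\fe$ and $\fv$ is a multiple of $\ad h$}. Give $e_i$ and $v_i$ the degrees $\pm\epsilon_i\in\mathbb Z^2$, and give $h$ and $z$ degree zero. The bracket cannot respect this grading, but it does respect the weights of $h$. A component violating the grading forces $\alpha_i=0$, $\alpha_1=\pm\alpha_2$, or $\alpha_i=\pm2\alpha_j$. The case $\alpha_1=\alpha_2$ is excluded in (D). The relation $\alpha_i=-2\alpha_j$ could only come from a $v_j$-component of $[e_1,e_2]$ or an $e_j$-component of $[v_1,v_2]$, and these vanish by integrability. Up to order and scale, three cases remain.

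\smallskip
\emph{Weights $(2,1)$.} We may take $z$ central. The possible brackets are
\[
[e_i,v_i]=z+c_ih,\qquad[e_1,v_2]=ae_2,\qquad[v_1,e_2]=bv_2.
\]
The Jacobi identities for $(e_1,v_1,e_2)$ and $(e_2,v_2,e_1)$ give $c_1=ab$ and $c_2=0$. If $ab=0$, then at most one linear condition is imposed on the diagonal maps $(\alpha_1,\alpha_2,\gamma)$ that kill $h$, so there are two independent derivations. Hence $ab\ne0$. Rescaling the basis to get $(a,b)=(1,-1)$ gives (D1).

\smallskip
\emph{Weights $(0,1)$.} Take $z=[e_2,v_2]$. The centralizer $\fm=\spn{h,e_1,v_1,z}$ of $h$ acts on $e_2$, $v_2$ and $z$ by characters $\phi$, $\tau-\phi$ and $\tau$. Here $\phi(h)=1$ and $\tau(h)=\tau(z)=0$. Choose $e_1,v_1\in\ker\phi$.

Suppose that $\tau=0$. Then $z'=z-\phi(z)h$ is central, and $[e_1,v_1]=z'-ae_1-bv_1$ for some $a,b$. In $\fd(-2ab,\phi(z))$, the elements $e_1+bh_1$, $v_1+ah_1$, $e_2$, $v_2$, $h_2$ and the central generator satisfy the same relations as $e_1,v_1,e_2,v_2,h,z'$. By Lemma~\ref{L:max}(a) this gives $\dim\fk\ge2$, a contradiction.

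So $\tau\ne0$. Then $z\in[\fm,\fm]\subset\ker\phi$, and
\[
[e_1,v_1]=z+ae_1+bv_1,\qquad a\tau(e_1)+b\tau(v_1)=0.
\]
If $\tau(v_1)=0$, then $a=0$, and the map equal to $1$ on $v_1,v_2,z$ and $0$ on $h,e_1,e_2$ is a further derivation. So $\tau(v_1)\neq0$, and dually $\tau(e_1)\ne0$. Normalizing $\tau(e_1)=\tau(v_1)=1$ and rescaling $e_2$ gives (D2). This normalization fixes $e_1$ and $v_1$ modulo $h$, so $m$ is an invariant.

\smallskip
\emph{Weights $(1,-1)$.} Take for $z$ the mean of $[e_1,v_1]$ and $[e_2,v_2]$. Weights and integrability give the brackets in (D3). If $a=b=0$, the $\mathbb Z^2$-grading is respected. If $b=c=0$, the map equal to $1$ on $v_1,v_2,z$ and $0$ on $h,e_1,e_2$ is a further derivation. The case $a=c=0$ is dual. Rescalings act by $(a,b,c)\mapsto(sa,tb,rc)$ with $st=r^2\neq0$, and exchanging the indices together with $h\mapsto-h$ fixes $(a,b,c)$. This gives the stated invariants.

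\smallskip
Finally, exchange $\fe$ and $\fv$ and repeat the normalizations. This preserves (D1) by uniqueness, and leaves $\lambda_1:\lambda_2$ and $m$ unchanged. It sends $(a,b,c)$ to $(-b,-a,c)$.
\end{proof}

\subsection{Type III reduction}
Assume (III). Then $\fs=\C h\ltimes\fs_0$, where $\fs_0$ is five-dimensional and unimodular. By Lemma~\ref{L:ann}(a), we can scale $h$ so that its eigenvalues are $\alpha,\alpha+1$ on $E_o$, and $\beta,\beta+1$ on $V_o$, and $\gamma=\alpha+\beta+1\in\{1,2\}$ on $L$. Let $e,e',v,v',z$ be corresponding eigenvectors in $\fs_0$. The form $\omega$ pairs $e$ with $v'$, and $e'$ with $v$.

\begin{lemma}
Up to duality, $(\alpha,\beta)=(0,0)$ or $(1,-1)$.
\end{lemma}

\begin{proof}
Write $(e_1,e_2,v_1,v_2)=(e,e',v',v)$. Consider the three-dimensional space of diagonal maps of $\fs_0$ with eigenvalues $\alpha_i$ on $e_i$, $\gamma-\alpha_i=\beta_i$ on $v_i$, and $\gamma$ on $z$. By Lemma~\ref{L:cc}, such a map is a derivation if it is compatible with the brackets among the $e_i,v_j$. The $z$-components impose no condition. Every other non-zero component imposes one of the equations
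\[
\begin{array}{llll}
\alpha_1=0,&\alpha_2=0,&\alpha_1=2\alpha_2,&\alpha_2=2\alpha_1,\\
\beta_1=0,&\beta_2=0,&\beta_1=2\beta_2,&\beta_2=2\beta_1.
\end{array}
\]
Indeed, the $e_k$- and $v_k$-components of $[e_i,v_j]$ give $\beta_j=\beta_i-\beta_k$ and $\alpha_i=\alpha_j-\alpha_k$, while $[e_1,e_2]$ and $[v_1,v_2]$ give $\alpha_i=0$ and $\beta_i=0$.

Since $\dim\fk=1$, at least two different equations are imposed, and $h$ satisfies them. It cannot satisfy two from the same row, because $\alpha_1\ne\alpha_2$. So it satisfies one from each row, which means $\alpha,\beta\in\{-2,-1,0,1\}$. As $\alpha+\beta\in\{0,1\}$, we are left with $(0,0)$, $(1,-1)$ and $(1,0)$, up to duality.

In the case $(1,0)$, the vectors $e,e',z$ have weights $1,2,2$, so they commute. Choose coordinates on $M/V$, centred at $o$, in which they equal $\p_x,\p_y,\p_u$. Then $h=-x\p_x-2y\p_y-2u\p_u$, and $p=q=0$ at $o$. The $f_{ij}$ depend only on $p$ and $q$, which have weights $1$ and $0$. But $f_{11},f_{12},f_{22}$ have weights $0,-1,-2$. Hence $f_{12}=f_{22}=0$ and $f_{11}=f_{11}(q)$. Then $x\p_y$ is a second element of $\fk$, a contradiction.
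\end{proof}

Suppose that $(\alpha,\beta)=(0,0)$. Then $\fs=\fm\ltimes U$, where $\fm=\spn{h,e,v}$, the ideal $U=\spn{e',v',z}$ is abelian, and $h$ is the identity on $U$. In the plane $\PP(U)$, the element $e$ fixes $[e']$ and moves $[v']$, while $v$ fixes $[v']$ and moves $[e']$. So the $\fm$-orbits of $[e']$ and $[v']$ are curves $\Gamma_E$ and $\Gamma_V$, and $\fm/\C h$ acts locally simply transitively on $\Gamma_E\times\Gamma_V$. The model is determined by $\fm\subset\fgl(U)$ and the two points: $\fe$ is the sum of $\C e'$ and its stabilizer in $\fm$, and similarly for $\fv$.

\begin{prop}\label{P:III}
Up to duality, one of the following holds. Each describes a single model, which is not self-dual.
\begin{enumerate}
\item[(III1)] $(\alpha,\beta)=(0,0)$, $\Gamma_V$ is a conic, and $\Gamma_E$ is a line.
\item[(III2)] $(\alpha,\beta)=(1,-1)$, and
\[
[e,v]=v',\quad[v',v]=-2v,\quad[v',e']=e',\quad[v,e']=z,\quad[v',e]=z+2e,\quad[e,e']=0.
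\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\alpha,\beta)=(0,0)$. Each of the two curves is a line or a conic, by the following classical argument. If a curve is not a line, then $\fm/\C h$ acts on it faithfully, and so is non-abelian. By Lie's theorem $[\fm,\fm]$ contains a nilpotent $A\neq0$. Near a generic point the curve is an orbit of $\exp(tA)=1+tA+\frac12t^2A^2$, hence a conic.

By Lemma~\ref{L:max}(a), $\fm$ contains every endomorphism of $U$ that preserves both curves. As $\dim\fm=3$, the curves are not two lines, nor do they lie on the same conic. Up to duality, $\Gamma_V$ is a conic, and $\fm/\C h$ is a Borel subalgebra of its symmetry algebra. In suitable affine coordinates the conic is $2\eta=\xi^2$, and this subalgebra is $\spn{\p_\xi+\xi\p_\eta,\ \xi\p_\xi+2\eta\p_\eta}$. It is transitive off the conic and the line at infinity, so $\Gamma_E$ is that line. The Borel group has only one open orbit on the product of the line and the conic. The model is therefore unique, and its dual is different.

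Let $(\alpha,\beta)=(1,-1)$. The vectors $v,v',e,e'$ have weights $-1,0,1,2$. Take $z=[v,e']$, of weight $1$. After rescaling $e'$, the other possible brackets are
\begin{gather*}
[e,v]=av',\qquad[v',v]=bv,\qquad[v',e']=ce',\qquad[v',e]=z+de,\\
[v',z]=(b+c)z,\qquad[v,z]=fv',\qquad[e,z]=ge'.
\end{gather*}
Unimodularity gives $2b+2c+d=0$. The Jacobi identities for $(v,e,e')$, $(v',e,v)$, $(v,z,e')$ and $(v',v,z)$ give, in this order,
\[
g=ac,\qquad f=a(b+d),\qquad fc=0,\qquad f(2b+c)=0.
\]
If $f\ne0$, then $c=b=d=0$, and so $f=0$. Thus $f=0$. If $a=0$, the diagonal map with eigenvalues $(0,1,-1,0,0)$ on $(e,e',v,v',z)$ is a further derivation. So $a\neq0$, whence $b=-2c$ and $d=2c$. If $c=0$, the map with eigenvalues $(0,0,1,1,1)$ is a further derivation. Hence $ac\ne0$, and rescaling $v'$, $v$ and $e'$ gives (III2). Its dual has different weights.
\end{proof}

\section{Integration of the models}\label{S:int}

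\subsection{Type N models}

\begin{prop}\label{P:Wink}
In case (N), the structure is equivalent to a system
\begin{equation}\label{E:Wink}
u_{11}=F(x,q),\qquad u_{12}=u_{22}=0,\qquad G:=F_{qq}\ne0.
\end{equation}
\end{prop}

\begin{proof}
For a point of $M$, let $P,Q\subset\fa$ be the stabilizers of its images in $M/V$ and $M/E$. At $o$ we have $P=\spn{n,v'}$ and $Q=\spn{n,e'}$. Since $\fa$ is an ideal, $P$ and $Q$ are everywhere planes meeting in a line. Since $\fa$ is abelian, they are constant along its orbits, which have codimension one in $M/V$ and in $M/E$. So $P$ depends on a single function $x$ on $M/V$, and $Q$ on a single function $q$ on $M/E$.

The functions $x$ and $q$ are independent, because at $o$ the field $e$ changes only $x$, and $v$ changes only $q$. Up to scale, the derivatives of $P$ and $Q$ at $o$ are $\ad e\colon P\to\fa/P$ and $\ad v\colon Q\to\fa/Q$. Both are invertible. We thus have two families of pairwise skew lines in $\PP(\fa)=\PP^3$, and each line of one family meets each line of the other. Such families lie in the two rulings of a smooth quadric. Hence $\fa=\spn{a_0,a_1}\otimes\spn{b_0,b_1}$ and, after reparametrizing $x$ and $q$,
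\[
P=(a_1-xa_0)\otimes\spn{b_0,b_1},\qquad Q=\spn{a_0,a_1}\otimes(b_0+qb_1).
\]
Complete $x$ to coordinates on $M/V$ in which $a_0\otimes b_0=\p_y$ and $a_0\otimes b_1=\p_u$. The formula for $P$ shows that
\begin{equation}\label{E:a}
\fa=\spn{\p_y,\ \p_u,\ x\p_y,\ x\p_u}.
\end{equation}
The solution surfaces are transverse to $\p_u$, because $\p_u\notin P+Q=\fa\cap\fc$. Each is tangent to $\p_y+q\p_u$ with $q$ constant. So $u_2=q$ and $u_{12}=u_{22}=0$. Invariance under $\p_y$, $\p_u$ and $x\p_u$ gives $u_{11}=F(x,q)$. Finally, $W=G\sfr^4$ by \eqref{E:W}.
\end{proof}

Every system \eqref{E:Wink} admits the symmetries \eqref{E:a}, and $(x,q)$ parametrizes their orbits. Let $\fg\subset\fsl_2\times\fsl_2$ consist of the fields $\xi(x)\p_x+\eta(q)\p_q$, with $\xi,\eta$ polynomials of degree at most two, such that
\[
\xi G_x+\eta G_q+\tfrac32(\xi'+\eta')G=\chi G
\]
for some constant $\chi$. The \emph{multiplier} $\chi$ is a character of $\fg$.

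\begin{lemma}\label{L:density}
A system \eqref{E:Wink} is transitive if and only if $\fg$ is transitive on the $(x,q)$-plane, and then $\fs/\fa\cong\fg$. Two transitive systems are equivalent if and only if
\begin{equation}\label{E:rule}
G(x,q)=c\,\tilde G(\tilde x,\tilde q)\,(d\tilde x/dx)^{3/2}(d\tilde q/dq)^{3/2}
\end{equation}
for some M\"obius maps $\tilde x(x)$, $\tilde q(q)$ and some constant $c\ne0$. Duality exchanges the arguments of $G$.
\end{lemma}

\begin{proof}
The solutions are $u-qy=\Phi(x,q)+p_0x+u_0$, where $\Phi_{xx}=F$ and $q,p_0,u_0$ are constants. Solving for $-u_0$ as a function of $(q,p_0)$ gives a family of the same form with the arguments of $\Phi$ exchanged. This proves the last claim, since $G=\Phi_{xxqq}$.

Three kinds of transformation preserve the form \eqref{E:Wink}:
\begin{enumerate}
\item[(i)] $(x,y,u)\mapsto(ax+b,\,y,\,u)/(cx+d)$, with $ad\neq bc$;
\item[(ii)] linear transformations of $(y,u)$;
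\item[(iii)] $(y,u)\mapsto(y+f(x),\,u+g(x))$.
\end{enumerate}
Under (i) and (ii), $\Phi$ transforms as a density of weight $-\frac12$ in $x$ and in $q$, up to an arbitrary constant factor. The second derivative maps densities of weight $-\frac12$ to densities of weight $\frac32$ equivariantly under M\"obius maps (Bol's lemma). This gives \eqref{E:rule}. A transformation (iii) adds $g''-qf''$ to $F$, so $G$ determines the system up to (iii). Hence \eqref{E:rule} implies equivalence, and every element of $\fg$ lifts to a symmetry.

Conversely, consider transitive systems. At a point over $(x_0,q_0)$, the isotropy algebra contains the nilpotent element $(x-x_0)(\p_y+q_0\p_u)$. By Lemma~\ref{L:ann}(b), this element is unique up to scale. These elements span $\fa$, so every equivalence preserves $\fa$ and the two rulings. After composition with (i) and (ii), it fixes each element of $\fa$, and is then of kind (iii). So \eqref{E:rule} holds.

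Finally, a symmetry that fixes $x$ and $q$ is composed of (iii) and a scaling of $(y,u)$. The scaling is trivial because $G\ne0$, and then $f''=g''=0$. Thus $\fs/\fa\cong\fg$.
\end{proof}

\begin{prop}\label{P:N}
Up to duality, the transitive systems \eqref{E:Wink} are equivalent to the type N systems of Table~\ref{Tab}. These have the dimensions, equivalences and duals stated in the introduction.
\end{prop}

\begin{proof}
Suppose first that $\fg$ contains a non-zero field with $\xi=0$ or $\eta=0$. Then $G=g(x)k(q)$, and $\fg$ is the product of the analogous one-variable algebras of $g$ and $k$. Both are non-zero by transitivity. A non-zero projective field is conjugate to a multiple of $\p_x$ or $x\p_x$, so we may take $g=\cG_\kappa$ with $\kappa\in\C_\infty$. Inversion gives $\kappa\sim-3-\kappa$.

For $g=x^\kappa$ and $\xi=\xi_0+\xi_1x+\xi_2x^2$, the multiplier would be
\[
\kappa\xi_0/x+(\kappa+\tfrac32)\xi_1+(\kappa+3)\xi_2x.
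\]
So the algebra of $g$ has dimension two when $\kappa\in\{0,-3\}$. For other finite $\kappa$ it is $\C x\p_x$, and the multiplier $\pm(\kappa+\frac32)$ of $\pm x\p_x$ is an invariant. For $g=e^x$ it is $\C\p_x$. The same applies to $k$, which we write as $\cG_{\mu-2}$. We obtain N.8 if both algebras have dimension two, N.7-1 or its dual if one does, and N.6-2 if neither does.

Otherwise, both projections $\fg\to\fsl_2$ are injective and $\dim\fg\ge2$. So $\fg$ contains elements $A\neq0$ and $B$ with $[A,B]=A$. Every such pair in $\fsl_2$ is conjugate to $(\p_x,x\p_x)$. We may therefore take
\[
A=\p_x-\p_q,\qquad B=x\p_x+q\p_q.
\]
Since $\chi(A)=0$, we get $G=(x+q)^{\mu-2}$ up to a constant, where $\chi(B)=\mu+1$. Here $\mu\ne2$, since $G$ is not a product. If $\mu=-1$, then $\fg$ also contains $x^2\p_x-q^2\p_q$, so $\fg\cong\fsl_2$. If $\mu\ne-1$, then $\fg$ has a non-zero character, so $\fg=\spn{A,B}$ and $\mu$ is an invariant. Take $F=\cF_\mu(x+q)$ and replace $u$ by $u+xy$. This gives N.7-2 for $\mu=-1$ and N.6-1 otherwise. Both are self-dual, as $G$ is symmetric.
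\end{proof}

\subsection{Type D models}\label{S:intD}
For each model of Proposition~\ref{P:D} we give a system, a point $o=(x,y,u,p,q)$, and symmetries realizing the model. The subalgebra $\fv$ consists of the fields vanishing at the point of $\C^3$ below $o$. The subalgebra $\fe$ consists of the fields tangent to the solution through $o$. A field $\xi\p_x+\eta\p_y+\zeta\p_u$ is a symmetry if its characteristic $\zeta-\xi p-\eta q$, evaluated on the general solution, is a variation of the integration constants. We write $W_2$ for the coefficient of $\sfr^2\sfs^2$ in $W_o$, which is $f_{11,pp}-4f_{12,pq}+f_{22,qq}$.

\smallskip
\emph{D.7.} At $o=0$, the system $u_{11}=\lambda_1p^2$, $u_{12}=0$, $u_{22}=\lambda_2q^2$ has the symmetries
\[
h_1=-x\p_x,\qquad e_1=\p_x,\qquad v_1=x\p_u-\lambda_1x^2\p_x,\qquad z=\p_u,
\]
and their analogues in $y$. They form $\fd(2\lambda_1,2\lambda_2)$. Since $W=2(\lambda_1+\lambda_2)\sfr^2\sfs^2$, the non-flat models (D0) are exactly the systems D.7, with $\lambda\sim1/\lambda$.

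\smallskip
\emph{D.6-1.} The general solution is $u=c_3-\ln(x-c_1)-\frac{(y-c_2)^2}{2(x-c_1)}$. At $o=0$, the fields
\begin{gather*}
h=-2x\p_x-y\p_y,\qquad e_1=\p_x,\qquad e_2=\p_y,\qquad z=-\p_u,\\
v_1=x^2\p_x+xy\p_y-(x+\tfrac12y^2)\p_u,\qquad v_2=x\p_y-y\p_u
\end{gather*}
form (D1). The characteristics of $v_1$ and $v_2$ are $c_1-\frac12c_2^2-c_1^2p-c_1c_2q$ and $-c_2-c_1q$. Here $W_2=-3$.

\smallskip
\emph{D.6-2.} Let $u_{11}=\cG_\mu(p)$ and $u_{12}=u_{22}=0$, with $\mu\ne2$. Put $h=-y\p_y$ and $v_2=y\p_u$. For finite $\mu$, take $o=(0,0,0,1,0)$, $\epsilon=1/(\mu-2)$, and
\[
v_1=-\epsilon(\mu-1)x\p_x-u\p_u,\qquad e_1=v_1+\epsilon(\p_x+\p_u),\qquad e_2=\epsilon^2\p_y,\qquad z=\epsilon^2\p_u.
\]
For $\mu=\infty$, take $o=0$, $v_1=-x\p_x+(x-u)\p_u$, $e_1=v_1+\p_x$, $e_2=\p_y$ and $z=\p_u$. These fields form (D2) with $m=(1-\mu)/(\mu-2)$, which maps $\C_\infty\setminus\{2\}$ bijectively onto $\C$. As $W=\cG_\mu''(p)\sfr^2\sfs^2$, the flat members are $\mu=0$ and $\mu=1$.

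\smallskip
In the next three cases, $h=-x\p_x+y\p_y$.

\smallskip
\emph{D.6-3.} Let $\lambda\ne\pm\frac12$ and put $u=t^2$. Consider the spheres
\[
\sigma^2-(x-c_1)(y-c_2)=c_3^2,\qquad \sigma=t+2\lambda c_3,
\]
of the flat metric $dt^2-dx\,dy$. On them $p=t(y-c_2)/\sigma$, $q=t(x-c_1)/\sigma$ and $R=c_3/(\sigma t^2)$, and one more differentiation gives the system. These are the spheres that meet the plane $t=0$ at a fixed angle. So the conformal fields tangent to that plane are symmetries. They are generated by $\p_x$, $\p_y$ and
\[
Y_1=-x^2\p_x-u\p_y-2xu\p_u,\qquad Y_2=-u\p_x-y^2\p_y-2yu\p_u.
\]
At $o=(0,0,1,0,0)$, with $\nu=(2\lambda-1)/(2\lambda+1)$, the fields
\[
e_1=\p_x+\nu Y_2,\qquad e_2=\p_y+\nu Y_1,\qquad v_1=\p_y+Y_1,\qquad v_2=\p_x+Y_2
\]
give (D3) with $(a,b,c)=(2\nu,-2,1+\nu)$. Hence $J=4\lambda^2/(4\lambda^2-1)$. This takes every value except $1$, and determines $\lambda$ up to sign. Here $W_2=-4\lambda$, and the system with $\lambda=0$ is flat.

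\smallskip
\emph{D.6-3$_\infty$.} The solutions are the unit spheres $(u-c_3)^2-2(x-c_1)(y-c_2)=1$, on which $S=1/(c_3-u)$. So the motions of $du^2-2\,dx\,dy$ are symmetries. At $o=0$, the fields
\[
v_1=u\p_y+x\p_u,\qquad v_2=u\p_x+y\p_u,\qquad e_1=v_2-\p_x,\qquad e_2=v_1-\p_y
\]
give (D3) with $(a,b,c)=(1,-1,1)$. This is the missing value $J=1$. Here $W_2=-4$.

\smallskip
\emph{D.6-4.} The solutions are $u=c_1+c_2x+c_3y+c_4xy$ with $c_1c_4-c_2c_3=1$. They are permuted by the natural action of $\mathrm{SL}_2\times\mathrm{SL}_2$. At $o=(0,0,1,0,0)$, the fields
\[
v_1=-x^2\p_x-xu\p_u,\qquad v_2=-y^2\p_y-yu\p_u,\qquad e_1=\p_x-v_2,\qquad e_2=\p_y-v_1
\]
give (D3) with $(a,b,c)=(-2,0,1)$. Here $W_2=-4$.

\subsection{Type III models}\label{S:intIII}

\emph{III.6-1.} The general solution is $u=c_1y+c_2(x-c_1)^2+c_3$. Take $o=(1,0,0,0,0)$ and $h=-y\p_y-u\p_u$. The symmetries
\[
\fm=\spn{h,\ \p_x+y\p_u,\ x\p_x+u\p_u},\qquad U=\spn{\p_y,\ \p_u,\ 2x\p_y+x^2\p_u}
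\]
form a model with $(\alpha,\beta)=(0,0)$. The curve $\Gamma_V$ is traced by $2(x-x_0)\p_y+(x^2-x_0^2)\p_u$ as $x_0$ varies, so it is a conic. The curve $\Gamma_E$ is traced by $\p_y+c_1\p_u$, so it is a line. This is (III1). The coefficient $2(f_{12,qq}-f_{11,pq})$ of $\sfr^3\sfs$ in $W_o$ equals $-2$.

\smallskip
\emph{III.6-2.} The general solution is $u=-\frac{y-c_2}{x-c_1}+\frac{c_3}{(x-c_1)^2}$. Take $o=(0,0,0,1,0)$, which lies on the solution $u=x$. The fields
\begin{gather*}
h=-x\p_x-2y\p_y-u\p_u,\qquad e=\p_x-x\p_y+\p_u,\qquad e'=3\p_y,\qquad z=3(x\p_y-\p_u),\\
v=-x^2\p_x-xy\p_y+(xu+y)\p_u,\qquad v'=-2x\p_x-y\p_y+u\p_u
\end{gather*}
form (III2). The characteristics of $z$ and $v$ are $\frac{3c_1}{x-c_1}$ and $c_1^2p-\frac{c_3+c_1c_2}{x-c_1}-\frac{3c_1c_3}{(x-c_1)^2}$. The coefficient of $\sfr^3\sfs$ in $W_o$ is $-4$.

\subsection{Proof of Theorem~\ref{T:main}}
A flat structure is O.15. A non-flat multiply transitive structure falls under one of the cases of Proposition~\ref{P:tri}. Case (N) is settled by Propositions~\ref{P:Wink} and~\ref{P:N}. In cases (D) and (III), Propositions~\ref{P:D} and~\ref{P:III} list the possible models. By \S\S\ref{S:intD}--\ref{S:intIII}, each of these, or its dual, is the model of a system in Table~\ref{Tab} or of a flat system. A model determines its structure, so the first assertion follows.

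For the converse, type N is again covered by Proposition~\ref{P:N}. The systems labelled D and III are multiply transitive and have $W_o\ne0$. Lemma~\ref{L:ann}(a) shows that they have the stated root type, so they fall under (D) and (III) respectively. Thus the symmetry algebra has dimension six in type III, and at most seven in type D.

It remains to see that the models (D1)--(D3) do not embed in any $\fd(\lambda_1,\lambda_2)$. Under an embedding, each $e_i$ or $v_i$ of non-zero weight would be a multiple of the corresponding vector of $\fd$, up to the order of the indices. This would give $[e_1,v_2]=0$ in (D1), and $a=b=0$ in (D3). In (D2) it would make $z=[e_2,v_2]$ commute with the centralizer of $h$, whereas $[e_1,z]=z$. So the algebras exhibited above are the full symmetry algebras. The equivalences and self-dualities are therefore those found in Propositions~\ref{P:D} and~\ref{P:III}. \qed

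\end{document}
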